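# Lattice Quantum Chromodynamics and Electrodynamics at a Cost Linear in the Spacetime Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real-time dynamics of gauge fields is a leading scientific target for fault-tolerant quantum computers. The best known algorithms pay, for every lattice site and every unit of time, a factor polylogarithmic in the volume and the inverse error. We remove this factor. We prove that U(1), SU(2), and SU(3) lattice gauge theories with fermions, in any fixed dimension, can be simulated using

$$O\big(NT\log\Lambda\,\mathrm{polyloglog}\,\Lambda+N\log\Lambda\,\log^*(N/\epsilon)\big)+T\,\mathrm{polylog}(NT\Lambda/\epsilon)$$

Clifford and T gates. Here $N$ is the number of sites, $T$ the evolution time, $\Lambda$ the gauge-field cutoff, $\epsilon$ the operator-norm error, and $\log^*$ the iterated logarithm. On a large lattice at fixed cutoff, the cost is $O(NT)$ once $T\ge\log^*(N/\epsilon)$. We also prove that $\Omega(N)$ T gates are necessary at a fixed short time, which determines the T count in that regime up to a factor $\log^*N$.

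## I. Introduction

Computational science has often advanced when a method was brought down to a fixed amount of work per degree of freedom. Multigrid solvers did this for elliptic equations, and the fast multipole method did it for long-range forces. One may ask whether quantum simulation can reach the same standard.

In this paper, we study the question for lattice gauge theories (LGTs). Kan and Nam [1] gave complete circuits for the U(1), SU(2), and SU(3) theories that use $\tilde O(T^{3/2}N^{3/2}\Lambda/\epsilon^{1/2})$ T gates. Later work reduced this to $NT\,\mathrm{polylog}(NT\Lambda/\epsilon)$ [2–4]. For lattice Hamiltonians with bounded terms, the overhead was recently lowered to a single factor $\log(NT/\epsilon)$ [5].

The remaining factor has a simple origin. Errors add, so each local operation is carried out to an accuracy of about $\epsilon/(NT)$, and each pays for that accuracy separately. We let the operations share this cost. They are first performed coarsely. The correction that each one needs has a small amplitude, so a large batch can be served by a few correction circuits.

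Our contributions are the following.

- A simulation of U(1), SU(2), and SU(3) LGTs whose leading cost, $NT\log\Lambda\,\mathrm{polyloglog}\,\Lambda$, contains no logarithm of $N$, $T$, or $1/\epsilon$.
- A correction procedure that makes a batch of approximate circuits exponentially more accurate at an added cost of $O(1)$ gates per qubit, and that can be applied again to its own output.
- An unconditional $\Omega(N)$ lower bound on the T count of these theories.

Section II defines the model, and Sec. III states the results and compares them with earlier ones. Sections IV and V discuss limitations and open problems. Appendix A credits the techniques we build on, and Appendices B and C contain the proofs.

## II. Lattice Gauge Theories

Consider a periodic lattice with $N=L^d$ sites, where $L\ge4$ is even. In the conventions of Ref. [1], the Kogut-Susskind Hamiltonian [6] is

$$
\begin{aligned}
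\hat H={}&m\sum_{x,\alpha}(-1)^x\hat\psi^\dagger_\alpha(x)\hat\psi_\alpha(x)+\frac{g^2}{2a^{d-2}}\sum_{x,l}\hat E^2(x,l)\\
&+\frac1{2a}\sum_{x,l,\alpha,\beta}\big[\hat\psi^\dagger_\alpha(x)\hat U_{\alpha\beta}(x,l)\hat\psi_\beta(x+\hat l)+\mathrm{h.c.}\big]-\frac1{2a^{4-d}g^2}\sum_\Box\mathrm{Tr}\big[\hat P_\Box+\hat P^\dagger_\Box\big].
\end{aligned}\tag{1}
$$

The four sums are the mass, electric, kinetic, and magnetic terms, and $\hat P_\Box$ is the product of the link operators around a plaquette. We fix the gauge group and the parameters $d,a,g,m$. All constants may depend on them.

Each link is stored in the electric basis as one, three, or eight binary integers for U(1), SU(2), or SU(3). The link operators are projected onto representations with labels at most $\Lambda\ge2$, and they annihilate invalid bit strings. Each $\hat U_{\alpha\beta}$ shifts the labels in a bounded number of ways. Its matrix elements have modulus at most one and are signed square roots of rational functions of the labels [1,7].

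For the fermions we use the local encoding of Ref. [8]. Each site receives $d$ auxiliary modes with Majorana operators $\gamma_{x,l},\bar\gamma_{x,l}$, and the kinetic term on the link $(x,l)$ is multiplied by $i\gamma_{x,l}\bar\gamma_{x+\hat l,l}$. These factors commute with each other and with every term, and Eq. (1) is recovered when they all equal one. Every term is now a product of even on-site operators, so a site-by-site Jordan-Wigner transformation leaves no strings between sites. To convert from the plain Jordan-Wigner encoding of Ref. [1], one prepares a stabilizer state and reorders the modes. This requires no T gates.

A site and its $d$ outgoing links occupy $b=\Theta(\log\Lambda)$ qubits. We write $\tilde b$ for any quantity bounded by $b\,\mathrm{polylog}\,b$. The encoded Hamiltonian is

$$H=\sum_x(D_x+h_x),\tag{2}$$

and the algorithm uses only the following properties.

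1. The terms repeat with period two in each direction.
2. $D_x$, the mass and electric part, is diagonal and acts on site $x$. Its entries are quadratic polynomials in the labels.
3. $h_x$, the kinetic and magnetic part, acts on the cell $x+\{0,1\}^d$. It is a sum of at most $\nu=O(1)$ operators $SF$. Here $S$ shifts labels and flips occupation bits, while $F$ is diagonal with $\|F\|\le1$. An entry of $F$ is computed by $O(1)$ arithmetic operations, comparisons, and square roots.

In the third property, a summand whose coupling exceeds one is split into equal parts.

## III. Results

### A. Gate complexity

A circuit $C$ simulates a unitary $U$ with error $\epsilon$ if $\|C(I\otimes|0\rangle)-e^{i\phi}U\otimes|0\rangle\|\le\epsilon$ for some phase $\phi$, where $|0\rangle$ is the state of the ancillas. Our circuits consist of CNOT, single-qubit Clifford, and T gates. They contain no measurements, and any two qubits may interact.

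The construction has four parts.

- *Local terms.* A short evolution factors exactly into quasi-local unitaries. Each is approximated to $p$ bits with $\tilde b\,p^{O(1)}$ gates. We also construct circuits that block-encode the error of this approximation, with a normalization as small as the error bound.
- *Lattice decomposition.* The evolution of a box is written in terms of smaller boxes, following Ref. [9]. The overlaps are thin, so the total volume hardly grows.
- *Shared correction.* The errors of many identical circuits are removed together. In superposition, the few copies that need correcting are moved to common registers, corrected, and returned. The movement costs $O(1)$ gates per qubit.
- *Hierarchy.* We alternate the last two steps. Each level gains exponentially many bits of accuracy, so the number of levels is an iterated logarithm. When $T$ allows it, each level acts half as often as the one below, and the costs form a geometric series.

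**Theorem 1.** *For $T\ge1$ and $0<\epsilon\le1/2$, the evolution $e^{-iHT}$ can be simulated with error $\epsilon$ using*

$$O\big(NT\,\tilde b+Nb\log^*(N/\epsilon)\big)+T\,\mathrm{polylog}(NT\Lambda/\epsilon)\tag{3}$$

*gates and $\mathrm{polylog}(NT\Lambda/\epsilon)$ ancillas. For $T<1$, the bounds for $T=1$ apply. Equation (3) also bounds the T count in the plain Jordan-Wigner encoding.*

Here $\log^*y$ is the number of times the base-two logarithm must be applied to bring $y$ to at most one. It is at most 5 for $y\le2^{65536}$.

**Theorem 2.** *Fix $\Lambda$. There is a $T_0>0$ such that, for each $0<T\le T_0$, there is an $\epsilon_0>0$ for which every circuit simulating $e^{-iHT}$ with error $\epsilon_0$ contains $\Omega(N)$ T gates. This holds in either encoding and with any number of ancillas.*

### B. Comparison to prior art

Table I lists the cost per site and per unit time on a large lattice. Every earlier entry grows with the volume, the time, and the inverse error. Ours is independent of all three once $T\ge\log^*(N/\epsilon)$. For shorter times, it grows only as an iterated logarithm.

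| Work | Systems | Gates divided by $NT$ |
|---|---|---|
| Kan and Nam [1] | U(1), SU(2), SU(3) | $\tilde O(\Lambda\sqrt{NT/\epsilon})$ |
| Tong et al. [2] | U(1), SU(2) | $\mathrm{polylog}(NT\Lambda/\epsilon)$ |
| Rhodes et al. [3] | U(1), SU(2), SU(3) | $\mathrm{polylog}(NT\Lambda/\epsilon)$ |
| Schmidhuber and Harrow [4] | SU($N_c$) | $\mathrm{polylog}(NT\Lambda/\epsilon)$ |
| Shen et al. [5] | Bounded qubit Hamiltonians | $O(\log(NT/\epsilon))$ |
| This work | U(1), SU(2), SU(3) | $O(\tilde b+b\log^*(N/\epsilon)/T)$ |

**Table I. Overhead over the spacetime volume.** The last row assumes that $N$ exceeds a fixed polynomial in $\log(T\Lambda/\epsilon)$, so that the additive term of Eq. (3) is negligible. Reference [5] uses only nearest-neighbor gates and does not assume periodic couplings.

### C. Examples

First, fix $\Lambda$ and evolve for a time $T=\Theta(L)$, as in a collision that crosses the lattice. Theorem 1 gives $O(L^{d+1})$ gates for every $\epsilon\ge2^{-L^\xi}$, where $\xi>0$ is a constant. The bounds of Refs. [2–4] give $L^{d+1}\mathrm{polylog}(L/\epsilon)$, which is larger by a power of $L$ at the smallest such $\epsilon$.

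Second, fix $\Lambda$, a short time, and a small error. By the two theorems, the optimal T count lies between $\Omega(N)$ and $O(N\log^*N)$.

Third, consider the untruncated U(1) or SU(2) theory with initial link labels at most $\Lambda_0$. Reference [2] proves that a cutoff $\Lambda=\Lambda_0+\tilde O(T\,\mathrm{polylog}(N/\epsilon))$ changes the evolved state by at most $\epsilon$. Our overhead on a large lattice is then $\tilde O(\log(\Lambda_0+T)+\log\log(N/\epsilon))$. Its dependence on $N/\epsilon$ is exponentially weaker than in the earlier bounds.

## IV. Discussion

The logarithmic overhead in simulations of LGTs is not intrinsic. Nor is this conclusion special to gauge theories. After grouping sites, any fixed, periodic, finite-range qubit Hamiltonian has the form of Eq. (2) with $b=O(1)$, so Theorem 1 covers it as well.

The result is asymptotic. The constants are large and have not been optimized, and we do not claim lower numerical counts for the lattice sizes studied in Refs. [1,3]. On lattices of polylogarithmic size, the additive term dominates and Eq. (3) gives no improvement. The total gate count relies on long-range gates. The T count does not, because SWAP gates are Clifford.

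## V. Outlook

Three questions remain. The first is whether the factor $\log^*N$ at short times can be removed. The second is whether $\Omega(NT)$ gates are necessary for Eq. (1). The $\tilde\Omega(NT)$ bound of Ref. [9] concerns worst-case time-dependent Hamiltonians and does not settle this. The third is whether a single level of shared correction, applied to an optimized product formula, can lower the cost at realistic sizes.

## References

1. A. Kan and Y. Nam, arXiv:2107.12769.
2. Y. Tong, V. V. Albert, J. R. McClean, J. Preskill, and Y. Su, Quantum **6**, 816 (2022).
3. M. L. Rhodes, M. Kreshchuk, and S. Pathak, PRX Quantum **5**, 040347 (2024).
4. A. Schmidhuber and A. W. Harrow, arXiv:2612.37677.
5. Z. Shen, Y. Wu, P. Yao, X. Yuan, and Y. Zhang, arXiv:2610.01839.
6. J. Kogut and L. Susskind, Phys. Rev. D **11**, 395 (1975).
7. T. Byrnes and Y. Yamamoto, Phys. Rev. A **73**, 022328 (2006).
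8. F. Verstraete and J. I. Cirac, J. Stat. Mech. P09012 (2005); R. C. Ball, Phys. Rev. Lett. **95**, 176407 (2005).
9. J. Haah, M. B. Hastings, R. Kothari, and G. H. Low, FOCS 2018, arXiv:1801.03922.
10. Z. Davoudi and J. R. Stryker, arXiv:2608.21258.
11. P. Draper, arXiv:2608.17115.
12. D. Fang and Y. Tong, arXiv:2611.26720.
13. S. Senge, arXiv:2612.01141, Sec. 10.19.7.
14. D. W. Berry and L. Novo, Quantum Inf. Comput. **16**, 1295 (2016).
15. P. Zeng, J. Sun, L. Jiang, and Q. Zhao, arXiv:2212.04566.
16. G. H. Low and N. Wiebe, arXiv:1805.00675.
17. A. Kalev and I. Hen, Quantum **5**, 426 (2021).
18. D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, and R. D. Somma, Phys. Rev. Lett. **114**, 090502 (2015).
19. C. Gidney, Quantum **2**, 74 (2018).
20. W. Kretschmer, TQC 2023, arXiv:2212.14399.
21. H. Yamasaki and M. Koashi, Nat. Phys. **20**, 247 (2024).
22. J. Holmgren and R. Rothblum, CCC 2024, LIPIcs **300**, 11:1 (2024).
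23. M. Beverland, E. Campbell, M. Howard, and V. Kliuchnikov, Quantum Sci. Technol. **5**, 035009 (2020).
24. A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, STOC 2019, arXiv:1806.01838.
25. R. P. Brent, J. ACM **23**, 242 (1976); N. Pippenger and M. J. Fischer, J. ACM **26**, 361 (1979).
26. C. M. Dawson and M. A. Nielsen, Quantum Inf. Comput. **6**, 81 (2006).

## Appendix A: Related Works

The algorithms of Refs. [2–4] combine the decomposition of Ref. [9] with the interaction picture. Other recent work on LGTs reduces the dependence of product formulas on the number of colors [10], the cost of a block encoding [11], and the cutoff needed at low energy [12].

The closest work is Ref. [5], which corrects a product formula inside blocks of logarithmic diameter. It also proves that nearest-neighbor circuits need depth $\Omega(\log N/\log\log N)$ for the XXZ model at fixed time. A further reduction of the nearest-neighbor depth is reported in Ref. [13]. The idea of correcting an approximate evolution by a linear combination of unitaries appeared earlier in Refs. [14,15].

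We use the interaction picture [16], divided differences for time integrals [17], and robust oblivious amplitude amplification [18]. Sharing a cost among identical operations underlies the weight-sum trick [1,19] and quantum mass production [20]. A hierarchy of growing blocks with a convergent product of overheads appears in fault tolerance [21]. Our data movement rests on the multiselection circuits of Ref. [22], and the lower bound adapts the stabilizer-nullity argument of Ref. [23].

The new elements are a class of error operators that is preserved by correction, the shared correction of Lemma 5, and the hierarchy built from them.

## Appendix B: Simulation Circuit Synthesis

### 1. Preliminaries

Until Sec. C2, a gate is an arbitrary one- or two-qubit unitary. Logarithms are base two, and distances are in the maximum norm.

An operator $X$ has an *$(\alpha,s)$-encoding* if $X=\alpha'\langle0|C|0\rangle$ for some $0\le\alpha'\le\alpha$ and some circuit $C$ of at most $s$ gates. One extra gate makes $\alpha'=\alpha$. Given $(\alpha_i,s_i)$-encodings, the standard constructions [24] give a $(\prod\alpha_i,\sum s_i)$-encoding of the product and a $(\sum\alpha_i,O(\sum s_i))$-encoding of the sum.

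A norm bound on an error is not enough to correct it. We also need circuits for the error at every precision. Let $c\ge1$ be a constant, to be fixed in Lemma 3.

**Definition 1.** We write $X\in\mathcal E(\alpha,s)$ if $X=\sum_{j\ge0}X_j$, where $X_j$ has an $(\alpha2^{-2^j},s2^{cj})$-encoding.

Such an operator satisfies $\|X\|\le\alpha$. Working term by term shows that the class is preserved by adjoints and by projecting qubits onto $|0\rangle$. It also shows that finite sums, and products with an encoded operator, obey the rules above. An operator with an $(\alpha,s)$-encoding lies in $\mathcal E(2\alpha,s)$.

**Lemma 1.**

*(a) If each $Y_i$ has a $(\beta,s)$-encoding and each $E_i\in\mathcal E(\eta,s)$, then*

$$\prod_{i=1}^r(Y_i+E_i)-\prod_{i=1}^rY_i\in\mathcal E\big(r\eta(\beta+\eta)^{r-1},O(r^2s)\big).$$

*In particular, $E_1E_2\in\mathcal E(2\eta^2,O(s))$.*

*(b) Let $X\in\mathcal E(\alpha,s)$ and $p\ge1$, and let $X'$ be the sum of the $X_j$ with $2^j<2p$. Then $X'$ has an $(\alpha,O(sp^c))$-encoding, and $X-X'\in\mathcal E(\alpha2^{-p},O(sp^c))$.*

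*Proof.* (a) Set $Y_{i,j}=Y_i+\sum_{j'\le j}E_{i,j'}$, so that $Y_{i,-1}=Y_i$. For $j\ge0$, this has a $(\beta+\eta,O(s2^{cj}))$-encoding. The stated difference equals $\sum_{j\ge0}(\prod_iY_{i,j}-\prod_iY_{i,j-1})$. The $j$th summand telescopes into $r$ products. Each has one factor $E_{i,j}$ and $r-1$ factors of the form $Y_{i',j}$ or $Y_{i',j-1}$, which gives the claimed parameters.

(b) Let $j_0$ be the least integer with $2^{j_0}\ge2p$, so that $2^{j_0}<4p$. The bound on $X'$ follows by summation. For the remainder, use the terms $X_{j+j_0}$ and the inequality $2^{j+j_0}\ge p+2^j$. ∎

**Definition 2.** A circuit $Q$ of at most $s$ gates is an *$(\eta,s)$-approximation* of a unitary $U$ if $(Q-U)P\in\mathcal E(\eta,s)$. Here $P$ projects the ancillas of $Q$ onto $|0\rangle$, and $U$ acts trivially on them.

There are at most $2s$ ancillas, so $P$ has a $(1,O(s))$-encoding. The actual gate count of $Q$ may be far below $s$, and we track it separately.

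**Lemma 2.** *Let $\eta\le1$.*

*(a) If each $Q_i$ is an $(\eta,s)$-approximation of $U_i$ and $r\eta\le1$, then $Q_r\cdots Q_1$, run with one common ancilla register, is a $(3r\eta,O(r^2s))$-approximation of $U_r\cdots U_1$.*

*(b) If $Q$ is an $(\eta,s)$-approximation of $U$, then $Q^\dagger$ is an $(O(\eta),O(s))$-approximation of $U^\dagger$.*

*(c) If $U$ and $U'$ have a common $(\eta,s)$-approximation, then any $(\eta,s)$-approximation of one is a $(3\eta,O(s))$-approximation of the other.*

*(d) Let $U=X+E$ be unitary, where $X$ has a $(2,s')$-encoding and $E\in\mathcal E(\eta,s)$. Then $U$ has an $(O(\eta),O(s+s'))$-approximation with $O(s')$ gates, which depends only on the encoding of $X$.*

*Proof.* (a) Put $E_i=(Q_i-U_i)P$. Since $U_i$ commutes with $P$, we have $U_r\cdots U_1P=(Q_r-E_r)\cdots(Q_1-E_1)P$. Apply Lemma 1(a) with $\beta=1$.

(b) With $E=(Q-U)P$, we have $(Q^\dagger-U^\dagger)P=-Q^\dagger E(QP-E)^\dagger$.

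(c) Subtracting the two errors of the common approximation and projecting its ancillas gives $U-U'\in\mathcal E(2\eta,O(s))$. The claim follows by addition.

(d) Let $C$ satisfy $PCP=XP/2$, and set $Q=-C(I-2P)C^\dagger(I-2P)C$ as in Ref. [18]. Expanding gives

$$QP=XP+C(I-X^\dagger X)P.$$

Unitarity of $U$ gives $I-X^\dagger X=X^\dagger E+E^\dagger X+E^\dagger E$. Every term of $(Q-U)P$ therefore lies in $\mathcal E(O(\eta),O(s+s'))$. ∎

### 2. Local terms

Let $0<\delta\le\delta_0=1/(32\cdot3^d\nu)$. For a finite set of sites $\mathcal T$ and a site $x\notin\mathcal T$, define

$$W_x(\mathcal T)=e^{i\delta H'}e^{-i\delta(H'+h_x)},\qquad H'=D+\sum_{y\in\mathcal T}h_y.\tag{B1}$$

Here $D=\sum_yD_y$ runs over any finite set containing the cells of $\mathcal T\cup\{x\}$. The terms outside these cells cancel.

**Lemma 3.** *For every integer $p\ge1$, the unitaries $e^{-i\delta D_x}$ and $W_x(\mathcal T)$ have $(O(2^{-p}),\tilde b\,p^{O(1)})$-approximations. The circuit for $W_x(\mathcal T)$ depends only on the part of $\mathcal T$ within distance $4p$ of $x$.*

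*Proof.* As a function of $\delta$, the operator $W=W_x(\mathcal T)$ obeys $\dot W=i[H',W]-iWh_x$. Put $h_y(t)=e^{itD}h_ye^{-itD}$. Define $\mathcal L_y(t)O=i[h_y(t),O]$ for $y\in\mathcal T$, and $\mathcal L_x(t)O=-iOh_x(t)$. The Dyson expansion is

$$W=I+\sum_{n\ge1}\sum_{y_1,\dots,y_n}\int_{\delta>t_1>\dots>t_n>0}\mathcal L_{y_n}(t_n)\cdots\mathcal L_{y_1}(t_1)I\;d^nt.\tag{B2}$$

Set $y_0=x$. A term vanishes unless each $y_j$ lies within distance one of some $y_i$ with $i<j$.

Label step $j$ by the index $i$, the offset $y_j-y_i$, one of the $\nu$ summands of $h_{y_j}$, and the side on which that summand multiplies. After padding to a power of two, step $j$ has at most $4\cdot3^d\nu j$ labels. Order $n$ of Eq. (B2) is thus

$$\frac{\delta^n}{n!}\sum_zS_zF_z,$$

where $z$ takes at most $(4\cdot3^d\nu)^nn!$ values, $S_z$ permutes the basis, and $F_z$ is diagonal with $\|F_z\|\le1$. We set $F_z=0$ if $z$ is padding, names a term that does not occur, or fails to use the smallest possible $i$ at some step. The total weight of order $n$ is at most $8^{-n}$.

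Next we evaluate $F_z$. Up to a power of $i$, an entry is a product of $n$ entries of the operators $F$ in Sec. II and the factor

$$\frac{n!}{\delta^n}\int e^{i\sum_j\omega_jt_j}\,d^nt=\frac{n!}{i^n}\sum_{j=0}^n\frac{e^{i\theta_j}}{\prod_{k\ne j}(\theta_j-\theta_k)}.\tag{B3}$$

Here $\omega_j$ is the change of $D$ caused by the $j$th summand, $\theta_0=0$, and $\theta_j=\delta(\omega_1+\dots+\omega_j)$. Equation (B3) is the Hermite-Genocchi formula for distinct $\theta_j$.

The left side is the average of $e^{i\sum_j\lambda_j\theta_j}$ over the probability simplex. It therefore changes by at most $\xi$ if each $\theta_j$ moves by at most $\xi$. To reach accuracy $2^{-u}$, we round the $\theta_j$ to distinct multiples of $2^{-u-O(\log(2n))}$ and evaluate the right side with $O(n(b+u+\log n))$ bits. Arithmetic, square roots, and exponentials have Boolean circuits of quasilinear size [25]. Hence $\tilde b(n+u)^{O(1)}$ gates suffice to evaluate an entry, and also to apply $S_z$ controlled on $z$.

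Let $F_z^{[u]}$ be the computed value, rounded to the grid $2^{-u-1}\mathbb Z[i]$, with total error at most $2^{-u}$. Let $F_z^{[0]}=0$. The entries of $F_z^{[u]}-F_z^{[u-1]}$ have modulus at most $3\cdot2^{-u}$ and take $O(1)$ values. We encode this difference exactly by computing its value, applying a controlled gate to one ancilla, and uncomputing. With $z$ in uniform superposition, the $(n,u)$ piece of $W-I$ has a $(3\cdot8^{-n}2^{-u},\tilde b(n+u)^{O(1)})$-encoding.

Collect the pieces with $2^j<n+u\le2^{j+1}$ into $X_j$. Their total normalization is at most

$$3\sum_{n\ge1}4^{-n}\sum_{v>2^j}2^{-v}=2^{-2^j}.$$

Thus $W-I\in\mathcal E(1,\tilde b)$ for a sufficiently large constant $c$. Apply Lemma 1(b) and then Lemma 2(d). The retained terms have $n<4p$, which proves the statement about $\mathcal T$.

For $e^{-i\delta D_x}$, compute $\delta D_x$ to within $2^{-p}$, apply a phase gate to each output bit, and uncompute. The error is $2^{-p}FP$, where $F$ is diagonal, $\|F\|\le1$, and an entry of $F$ can be evaluated to $u$ bits with $\tilde b(p+u)^{O(1)}$ gates. The same expansion, grouped by $2^j\le u<2^{j+1}$, puts this error in $\mathcal E(6\cdot2^{-p},\tilde b\,p^{O(1)})$. We fix $c$ large enough for both cases. ∎

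### 3. Lattice decomposition

For a finite region $\Omega$, let $\mathcal T_\Omega$ be the set of sites whose cells lie in $\Omega$, and define

$$U_\Omega(\tau)=\exp\Big[-i\tau\Big(\sum_{x\in\Omega}D_x+\sum_{x\in\mathcal T_\Omega}h_x\Big)\Big].$$

We need the decomposition of Ref. [9] with its error controlled in the sense of Definition 2.

**Lemma 4.** *There is a function $\ell(p)=O(p^{d+3})$ with the following property for all sufficiently large integers $p$. Let $\Omega$ be a box in $\mathbb Z^d$ or the periodic lattice. Suppose that $0<\tau\le p$ and $v=p|\Omega|\le2^{p/2}$.*

*(a) $U_\Omega(\tau)$ has an $(O(v2^{-p}),(vb)^{O(1)})$-approximation with $|\Omega|\tilde b\,p^{O(1)}$ gates.*

*(b) If $\Omega$ is a box or $L>\ell(p)$, the same circuit also approximates a unitary $\tilde U$, with parameters of the same form. This $\tilde U$ consists of at most $3^d$ layers of evolutions $U_B(\tau)^{\pm1}$. The boxes $B\subseteq\Omega$ are disjoint within each layer, have sides at most $\ell(p)$, and have total volume at most $(1+1/p)^d|\Omega|$.*

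*Proof.* Put $r=\lceil\tau/\delta_0\rceil$ and $\delta=\tau/r$. Color the ambient lattice greedily with $O(p^d)$ colors so that sites within distance $10p$ have different colors. Order the sites by color, breaking ties arbitrarily. For any finite region $A$, Eq. (B1) telescopes to

$$U_A(\tau)=\Big[\prod_{x\in A}e^{-i\delta D_x}\prod_{x\in\mathcal T_A}W_x(\{y\in\mathcal T_A:y<x\})\Big]^r,\tag{B4}$$

with $x$ increasing from left to right. Part (a) follows from Lemmas 3 and 2(a).

Define $C_A$ by restricting the argument of each $W_x$ in Eq. (B4) to sites within distance $4p$ of $x$. By Lemma 3, each factor of $C_A$ has a common approximation with the corresponding factor of $U_A(\tau)$.

The factor of $C_A$ at $x$ acts within distance $5p$ of $x$, and it depends on $A$ only within that distance. Absent factors count as identities. Thus $C_A$ has at most $J=O(p^{d+1})$ layers of disjoint factors. Put $\rho=10pJ$. We claim that

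$$C_{A\cup A'}=C_A\,C_{A\cap A'}^\dagger\,C_{A'}\qquad\text{if }\ \mathrm{dist}(A\setminus A',A'\setminus A)>\rho.\tag{B5}$$

To see this, compare $C_A^\dagger C_{A\cup A'}$ with $C_{A\cap A'}^\dagger C_{A'}$. In each product, the two regions differ by $A'\setminus A$. Evaluate the product from the middle outward. At layer $t$, all factors centered farther than $10pt-5p$ from $A'\setminus A$ cancel, so the partial product is supported within distance $10pt$ of that set. The surviving factors do not depend on $A\setminus A'$. The two products are therefore equal, which proves Eq. (B5). In particular, $C_A$ factorizes over components separated by more than $\rho$.

Set $\ell=16p\rho$. Divide a side of length $\lambda>\ell$ into $2\lceil\lambda/\ell\rceil$ segments with lengths between $\ell/4$ and $\ell/2$. Extend each segment by $\rho$ across each junction. Let $A$ and $A'$ be the unions of the odd and the even slabs.

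Equation (B5) applies, and its three factors split into slabs of width at most $\ell$. There are at most $4\lambda/\ell$ junctions, each with an overlap of $2\rho$ that is covered three times. The total width is thus at most $\lambda(1+16\rho/\ell)=\lambda(1+1/p)$.

Repeating this in each direction writes $C_\Omega$ exactly as a product of operators $C_B^{\pm1}$. Replace each $C_B$ by $U_B(\tau)$ to define $\tilde U$. By Lemmas 3 and 2(a,b), $C_\Omega$ and $\tilde U$ have a common approximation. The circuit of part (a) also approximates $C_\Omega$, so Lemma 2(c) proves part (b). ∎

### 4. Shared correction

We use the following theorem of Holmgren and Rothblum [22]. There is a Boolean circuit of size $O(n+q\log^3n)$ that takes a string $x\in\{0,1\}^n$ and indices $i_1,\dots,i_q$, and outputs $x_{i_1},\dots,x_{i_q}$.

Computing this output, adding it to qubits $y_1,\dots,y_q$, and uncomputing applies a CNOT from each $x_{i_j}$ to $y_j$. Conjugating all the $x$ and $y$ qubits by Hadamard gates reverses these CNOTs. For distinct indices, three alternating layers therefore swap each $x_{i_j}$ with $y_j$. Applied bit by bit, this swaps $q$ chosen registers out of $n$, each of $w$ qubits, into $q$ fixed slots using

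$$O\big(w(n+q\log^3n)\big)\tag{B6}$$

gates. The indices may be in superposition.

**Lemma 5.** *There is a constant $\kappa$ with the following property. Let $U$ act on $w$ qubits and have an $(\eta,p)$-approximation with $G$ gates, where $p\ge\max(w,2)$ is an integer and $\eta\le p^{-\kappa}$. Then there is an $M\le p^\kappa$, depending only on $p$, such that $U^{\otimes M}$ has a $(2^{-p},p^\kappa)$-approximation with at most $M(G+\kappa w)$ gates.*

*Proof.* The implicit constants below do not depend on $\kappa$ or on the choice of $n$.

*Step 1: Sharing the ancillas.* Run the given circuit on $p$ copies in turn, with a common ancilla register. By Lemma 2(a), the result $V$ is a $(3p\eta,p^{O(1)})$-approximation of $U^{\otimes p}$. It has $pG$ gates and acts on at most $pw+2p\le3pw$ qubits.

*Step 2: A unitary correction.* Let $A_1=VP$ and $A_2=U^{\otimes p}P$, so that $A_i^\dagger A_i=P$. Using one more qubit, define

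$$\Sigma_i=\begin{pmatrix}I-A_iA_i^\dagger&A_i\\A_i^\dagger&I-P\end{pmatrix},\qquad R=\Sigma_2\Sigma_1.$$

Each $\Sigma_i$ is Hermitian, squares to the identity, and exchanges $(A_i\psi,0)$ with $(0,P\psi)$. Hence $R$ is unitary. If the new qubit is included in $P$, then

$$RVP=U^{\otimes p}P.\tag{B7}$$

Thus $R$ both corrects the data and cleans the ancillas.

Write $A_2=A_1-E$. Every entry of $\Sigma_2-\Sigma_1$ is a sum of terms containing $E$ or $E^\dagger$, and $\Sigma_1$ has an $(O(1),p^{O(1)})$-encoding. It follows that

$$R-I=(\Sigma_2-\Sigma_1)\Sigma_1\in\mathcal E(\zeta,p^{O(1)}),\qquad\zeta=O(p\eta).$$

*Step 3: Expanding a batch.* Let $n$ be a power of two with $n\zeta\le1/2$, and let $q$ be $p$ plus a sufficiently large constant. By Lemma 1(b), $R=I+\Delta+\Delta'$, where $\Delta$ has a $(\zeta,p^{O(1)})$-encoding and $\Delta'\in\mathcal E(\zeta2^{-q},p^{O(1)})$. Since $n\zeta(1+2\zeta)^{n-1}\le2$, Lemma 1(a) gives

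$$R^{\otimes n}-(I+\Delta)^{\otimes n}\in\mathcal E\big(2^{1-q},(np)^{O(1)}\big).$$

With $\Delta_i$ acting on the $i$th register, we have

$$(I+\Delta)^{\otimes n}=\sum_{k=0}^nY_k,\qquad Y_k=\sum_{i_1<\dots<i_k}\Delta_{i_1}\cdots\Delta_{i_k}.$$

To encode $Y_k$, prepare $k$ indices in uniform superposition, and flip a flag unless they are strictly increasing. Swap the indexed registers into slots, apply the encoding of $\Delta$ to each slot, swap back, and undo the preparation. The normalization is $(n\zeta)^k\le2^{-k}$. The tail $\sum_{k>q}Y_k$ thus has a $(2^{-q},(np)^{O(1)})$-encoding. With $X=\sum_{k\le q}Y_k$, we obtain

$$R^{\otimes n}-X\in\mathcal E\big(2^{2-q},(np)^{O(1)}\big).\tag{B8}$$

*Step 4: Counting gates.* We encode $X$ by a single circuit of the same kind, with $q$ indices and $q$ slots. An extra register holds $k\le q$ with amplitude proportional to $(n\zeta)^{k/2}$. Only the first $k$ indices are tested. Slots beyond the $k$th are swapped with distinct dummy registers and left idle. The normalization is at most 2, and by Eq. (B6) the size is

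$$O(npw)+(p\log n)^{O(1)}.$$

Choose $p^{\kappa'}\le n<2p^{\kappa'}$, with the constant $\kappa'$ large enough that the second term is at most $n$. The requirement $n\zeta\le1/2$ then holds for large $\kappa$.

By Eq. (B8) and Lemma 2(d), $R^{\otimes n}$ has an $(O(2^{-q}),(np)^{O(1)})$-approximation $Q$ with $O(npw)$ gates. Let $P$ now project all ancillas. By Eq. (B7),

$$(QV^{\otimes n}-U^{\otimes np})P=(Q-R^{\otimes n})V^{\otimes n}P.$$

Since $V^{\otimes n}$ does not touch the ancillas of $Q$, the right side lies in $\mathcal E(O(2^{-q}),(np)^{O(1)})$. The circuit $QV^{\otimes n}$ has $np(G+O(w))$ gates. Taking $M=np$ and $\kappa$ large proves the lemma. ∎

## Appendix C: Resource Requirement Estimates

### 1. Algorithmic errors

We use integer constants $\sigma$, $C_0$, and $C_1$, chosen sufficiently large in that order. Put $\bar T=\max(T,1)$ and $\mu=b+\lceil C_1\log(N\bar T/\epsilon)\rceil$. Define the precisions

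$$p_0=\lceil C_0\log^2b\rceil,\qquad p_{k+1}=\min\{\lfloor2^{\sqrt{p_k}}\rfloor,\mu^{2\sigma}\},$$

and let $K$ be the first index with $p_K\ge\mu$. For $k<K$ we have $b\le2^{\sqrt{p_k/C_0}}$ and $bp_k\le\mu^2$. For large $C_0$, this gives

$$(bp_k)^\sigma\le p_{k+1}\le2^{\sqrt{p_k}}.\tag{C1}$$

In particular, $p_k\ge2^{k+1}$, $\sum_k1/p_k\le1$, and $p_K=\mu^{O(1)}$. Also $p_{k+2}\ge2^{p_k}$ until the cap is reached, so $K=O(\log^*\mu)$.

For the time steps, set

$$k_*=\min\{K,\lfloor\log\bar T\rfloor\},\qquad r=\lceil T/2^{k_*}\rceil,\qquad\tau_k=\frac Tr\,2^{\min(k,k_*)-k_*}.$$

Then $r\tau_K=T$, $\tau_k\le2^k\le p_k$, and $\tau_{k+1}/\tau_k\in\{1,2\}$.

**Lemma 6.** *For each $k\le K$ there is an $M_k\le(bp_k)^\sigma$ with the following property. For every box $B$ with sides at most $\ell(p_k)$, and for either sign, $(U_B(\tau_k)^{\pm1})^{\otimes M_k}$ has a $(2^{-p_k},(bp_k)^\sigma)$-approximation with at most $G_kM_k|B|$ gates. Here*

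$$G_0=\tilde b,\qquad G_{k+1}=\frac{\tau_{k+1}}{\tau_k}\Big(1+\frac1{p_k}\Big)^dG_k+\kappa b.\tag{C2}$$

*Proof.* For $k=0$, take $M_0=1$ and use Lemma 4(a) with $p=2p_0$, together with Lemma 2(b). The error is $p_0^{O(1)}2^{-2p_0}\le2^{-p_0}$. The cost per site is $\tilde b\,p_0^{O(1)}$, which is again of the form $\tilde b$.

For the inductive step, write $p=p_k$ and $p'=p_{k+1}$. Let $B$ have sides at most $\ell(p')$, and set

$$U=(U_B(\tau_{k+1})^{\pm1})^{\otimes M_k}.$$

By Eq. (C1), $|B|=2^{O(\sqrt p)}$, so Lemma 4(b) applies with precision $p$ and time $\tau_k$. Apply it identically to each copy and to each of the one or two time intervals. By Lemma 2(a,b), $U$ has a common approximation with a product of smaller evolutions. These occur in batches of exactly $M_k$ identical factors.

Replace each batch by its level-$k$ circuit. The resulting circuit has

$$G\le\frac{\tau_{k+1}}{\tau_k}\Big(1+\frac1p\Big)^dG_kM_k|B|$$

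gates. By Lemma 2(a,c), it is a $(p'^\gamma2^{-p},p'^\gamma)$-approximation of $U$ for an integer constant $\gamma$. We also take $\gamma$ large enough that $w=M_kb|B|\le p'^\gamma$. This $\gamma$ is independent of $\sigma$ and $C_0$, because $b$, $p$, $M_k$, and $(bp)^\sigma$ are all at most $p'$.

Now apply Lemma 5 with parameter $p'^\gamma$. Its hypothesis is $p'^{\gamma(\kappa+1)}\le2^p$, which follows from Eq. (C1) for large $C_0$. We obtain a $(2^{-p'},p'^{\gamma\kappa})$-approximation for $M_{k+1}=MM_k\le p'^{\gamma\kappa+1}$ copies, where $M$ does not depend on $B$. It has at most $M(G+\kappa w)\le G_{k+1}M_{k+1}|B|$ gates. Any $\sigma\ge\gamma\kappa+1$ that also covers the base case closes the induction. ∎

### 2. Synthesis errors

We now assemble the simulation from $r$ segments of length $\tau_K$ and convert it to Clifford and T gates. Up to a phase, every two-qubit gate is a product of $O(1)$ Clifford gates and $R_z$ rotations. The Solovay-Kitaev algorithm [26] approximates a rotation to error $2^{-\mu}$ with $\mu^{O(1)}$ gates.

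If $L\le\ell(p_K)$, then $N=\mu^{O(1)}$. In that case Lemma 4(a) with $p=p_K$, synthesized gate by gate, costs $\mu^{O(1)}$ per segment.

Otherwise, apply Lemma 4(b) to the periodic lattice with $p=p_K$. By periodicity, the evolution of a box is determined by its side lengths and the parities of its corner coordinates. Each layer therefore contains only $\mu^{O(1)}$ types of boxes.

Divide the boxes of each type into groups of $JM_K$, and run $J$ copies of the circuit of Lemma 6 in lockstep on each group. Every rotation now occurs as $R_z(\theta)^{\otimes J}$. The weight-sum trick [19] implements this with $O(J)$ Clifford and T gates and $\lfloor\log J\rfloor+1$ rotations. For a suitable $J=\mu^{O(1)}$, synthesizing these rotations also costs $O(J)$ gates. The conversion thus changes the gate count of a group by a constant factor.

Fewer than $JM_K$ boxes of each type are left over in a layer. We treat them with Lemma 4(a) at $p=p_K$, for a total cost of $\mu^{O(1)}$ per segment.

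In either case, the error of a segment before synthesis is $O(Np_K2^{-p_K})$. The whole simulation contains at most $N\bar T\mu^{O(1)}$ synthesized rotations. The total error is therefore at most

$$N\bar T\mu^{O(1)}2^{-\mu}\le\epsilon$$

for large $C_1$. Processing the groups one after another, with reused ancillas, requires $\mu^{O(1)}$ ancillas.

### 3. Complexity analysis

The boxes in a segment have total volume $O(N)$, so the gate count is $O(rNG_K)+r\mu^{O(1)}$. Since $\prod_k(1+1/p_k)^d\le e^d$, Eq. (C2) gives

$$G_K\le e^d\Big[\frac{\tau_K}{\tau_0}G_0+\kappa b\sum_{k=1}^K\frac{\tau_K}{\tau_k}\Big]=O\big(2^{k_*}\tilde b+(K-k_*)b\big).$$

We have $r2^{k_*}\le2\bar T$. Moreover, either $k_*=K$ or $r\le2$. The gate count is therefore

$$O\big(N\bar T\tilde b+NbK\big)+\bar T\mu^{O(1)}.$$

Finally, $K=O(\log^*(N/\epsilon)+\log^*\bar T+\log^*b)$, and the last two contributions are absorbed by $N\bar T\tilde b$. The conversion between fermion encodings is Clifford, as noted in Sec. II. This proves Theorem 1. ∎

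### 4. Lower bound

It suffices to prove Theorem 2 in the plain Jordan-Wigner encoding. Let $U=e^{-i\hat HT}$, and write $O(T)=UOU^\dagger$. Let $Z_x$ be the parity of the first fermionic mode at site $x$.

At fixed $\Lambda$, all terms of $\hat H$ are bounded. Counting connected sequences as in Lemma 3 shows that the $n$th term in the commutator series of $Z_x(T)$ has norm at most $(C_2T)^n$, with $C_2$ independent of $N$. This term is an even operator supported within distance $n$ of $x$. For $C_2T\le1/2$, it follows that

$$\|[Z_y(T),Z_x]\|\le4\cdot2^{-\mathrm{dist}(x,y)}.$$

The operator $[[\hat H,Z_x],Z_x]$ is four times the sum of the kinetic terms that involve the chosen mode. It has a nonzero matrix element independent of $N$. The commutator $[Z_x(T),Z_x]$ is therefore of order $T$, while the anticommutator has norm $2-O(T)$. So there are constants $\chi,T_0>0$ such that

$$\|Z_x(T)Z_x\pm Z_xZ_x(T)\|\ge\chi T$$

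for both signs and all $0<T\le T_0$.

Fix such a $T$. Choose a set $\mathcal X$ of $\Omega(N)$ sites, separated by a constant large enough that $\sum_{y\in\mathcal X\setminus\{x\}}\|[Z_y(T),Z_x]\|\le\chi T/2$ for every $x\in\mathcal X$. For $S\subseteq\mathcal X$, put $Z_S=\prod_{y\in S}Z_y$. If $x\in S$, moving $Z_x$ through $Z_{S\setminus\{x\}}(T)$ gives

$$\|Z_S(T)Z_x\pm Z_xZ_S(T)\|\ge\chi T/2\quad\text{for both signs}.\tag{C3}$$

Suppose that a circuit $C$ with $t<|\mathcal X|$ T gates simulates $U$ with error $\epsilon$. Up to a phase, $C$ is a Clifford operator times $t$ rotations generated by Pauli operators. Requiring $Z_S$ to commute with these generators imposes $t$ linear equations over $\mathbb F_2$ on $S$, so a nonempty solution exists.

For this $S$, the operator $\Pi=CZ_SC^\dagger$ is a Pauli operator up to sign. Applying the error bound to both sides of $\Pi C=CZ_S$ gives

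$$\|\langle0|\Pi|0\rangle-Z_S(T)\|\le2\epsilon.$$

The operator $\langle0|\Pi|0\rangle$ is zero or a signed Pauli operator, so it commutes or anticommutes with $Z_x$. One of the two norms in Eq. (C3) is then at most $4\epsilon$. This is impossible for $\epsilon=\epsilon_0=\chi T/9$. Hence $t\ge|\mathcal X|=\Omega(N)$, which proves Theorem 2. ∎
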